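\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\tD}{\widetilde D}
\newcommand{\tE}{\widetilde E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cross}{\pitchfork}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Cl}{Cl}
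\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Analogues of the Hessian Enriques surface]{On the analogues in every dimension of the Enriques surface of a quartic Hessian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge 5$, the equations $\sum x_i=\sum \mu_i/x_i=0$ in $n$ homogeneous variables define a variety $X$ of dimension $n-3$ with trivial canonical class. Let $Y$ be its quotient by $x_i\mapsto \mu_i/x_i$. For $n=5$ and general $\mu$, this is the Enriques surface of a quartic Hessian surface, and Shimada found a presentation of its automorphism group. We extend his theorem to all $n$: the group $\Bir(Y)$ is generated by $2^{n-1}-n-1$ explicit involutions, with defining relations of lengths $2$, $4$ and $6$. We then give a presentation of the pseudo-automorphism group for arbitrary $\mu$, outside one family of singular threefolds where we show that it fails. For general $\mu$, the effective cone of $Y$ has a simplicial fundamental domain.
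\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed and of characteristic $\ne 2$. Fix $n\ge 5$ and $\mu=(\mu_1,\dots,\mu_n)\in (k^\times)^n$. Let $X^\circ$ be the subvariety of the torus $\TT:=\Gm^n/\Gm\subset\PP^{n-1}$ given by
\begin{equation}\label{eq:X}
x_1+\dots+x_n=0,\qquad \frac{\mu_1}{x_1}+\dots+\frac{\mu_n}{x_n}=0 .
\end{equation}
Let $X$ be its closure in the permutohedral variety, which is obtained from $\PP^{n-1}$ by blowing up the coordinate subspaces in order of increasing dimension. Then $X$ has dimension $n-3$ and trivial canonical class. The involution $\eps\colon x_i\mapsto\mu_i/x_i$ acts on $X$, and we study the quotient
$$
\pi\colon X\to Y:=X/\langle\eps\rangle .
$$
The variety $Y$ is smooth exactly when none of the sums $\pm\sqrt{\mu_1}\pm\dots\pm\sqrt{\mu_n}$ vanishes. Its canonical class is trivial for even $n$, and of order $2$ for odd $n$.

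For $n=5$, the surface $X$ is birational to the Hessian quartic of the cubic surface $\sum x_i=\sum x_i^3/\mu_i=0$, and a smooth $Y$ is an Enriques surface. Building on Dolgachev and Keum~\cite{DK}, Shimada~\cite[Theorem 1.1]{Sh} obtained a presentation of $\Aut(Y)$ for general complex $\mu$ by a machine computation with Borcherds' method. He reports that Mukai and Ohashi proved the generation statement without a computer. Allcock and Dolgachev~\cite{AD} described the nef cone of these surfaces for all $\mu$, and found the group for $\mu=(1,1,1,1,t)$. Brandhorst and Shimada~\cite{BS} computed generators for many other families of Enriques surfaces. All these results rest on the hyperbolic lattice of a surface.

For $n=6$, the variety $X$ is a model of the Calabi--Yau threefold of Hulek and Verrill~\cite{HV}. To our knowledge, the group $\Bir(Y)$ has not been determined for any $n\ge6$. We show that Shimada's presentation is the first member of an infinite series.

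A \emph{split} is an unordered partition $s=\{S,S^c\}$ of $\{1,\dots,n\}$ into two parts, each with at least two elements. Two splits $s=\{S,S^c\}$ and $t=\{T,T^c\}$ \emph{cross}, written $s\cross t$, if each part of $s$ meets each part of $t$. In this case the symmetric difference $S\sd T$ defines a third split $s\sd t$, and we call $\{s,t,s\sd t\}$ a \emph{triangle}. Put
$$
f_S:=\sum_{i\in S}x_i,\qquad \bar f_S:=\sum_{i\in S}\frac{\mu_i}{x_i},
$$
and define a birational involution $\iota_S$ of $X$ by
\begin{equation}\label{eq:iota}
x_i\mapsto \frac{f_S}{\bar f_S}\cdot\frac{\mu_i}{x_i}\quad(i\in S),\qquad x_i\mapsto x_i\quad (i\notin S).
\end{equation}
It commutes with $\eps$, and $\iota_{S^c}=\eps\iota_S$. Hence it induces a birational involution $j_s$ of $Y$ that depends only on $s$. Finally, let $\Sym_\mu$ be the group of permutations that fix the point $(\mu_1:\dots:\mu_n)\in\PP^{n-1}$. It acts on $X$ and $Y$ by permuting the coordinates.

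\begin{theorem}\label{thm:general}
Let $n\ge5$. Suppose that $Y$ is smooth and that $\Sym_\mu$ is trivial. Then $\Bir(Y)$ has the presentation with the $2^{n-1}-n-1$ generators $j_s$ and the relations
\begin{align}
j_s^2&=\id &&\text{for each split $s$},\label{eq:R1}\\
(j_sj_t)^2&=\id &&\text{for each pair of distinct splits $s,t$ that do not cross},\label{eq:R2}\\
(j_sj_tj_u)^2&=\id &&\text{for each triangle $\{s,t,u\}$}.\label{eq:R3}
\end{align}
\end{theorem}

For $n=5$, the splits correspond to the ten nodes of the Hessian quartic, and $j_s$ is induced by the projection from a node. The triangles are the triples of nodes on the ten lines of the quartic. Thus the case $n=5$ is Shimada's theorem. Table~\ref{table:count} shows the size of the presentation for small $n$. Since every relator is a square, no smaller set of generators exists.

\begin{table}[ht]
$$
\begin{array}{ccccc}
n&\dim Y&\text{generators}&\text{relations \eqref{eq:R2}}&\text{relations \eqref{eq:R3}}\\ \hline
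5&2&10&15&10\\
6&3&25&105&65\\
7&4&56&490&350\\
8&5&119&1918&1701
\end{array}
$$
\caption{The presentation of $\Bir(Y)$}\label{table:count}
\end{table}

Next we let $\mu$ be arbitrary. A split is an \emph{Eckardt split} if one of its parts is a pair $\{a,b\}$ with $\mu_a=\mu_b$. Otherwise it is \emph{ordinary}. Let $G_\mu$ be the abstract group with one generator $j_s$ for each ordinary split, subject to those relations \eqref{eq:R1}--\eqref{eq:R3} in which only ordinary splits occur. The group $\Sym_\mu$ acts on $G_\mu$ by permuting the generators. Let $\PsAut(Y)$ be the group of birational self-maps of $Y$ that are isomorphisms in codimension one. We call $\mu$ \emph{exceptional} if $n=6$ and $\mu$ is a permutation of a vector $(a,a,b,b,c,c)$, where $a,b,c$ need not be distinct. For such $\mu$, the threefold $Y$ is singular.

\begin{theorem}\label{thm:all}
Let $n\ge5$ and $\mu\in(k^\times)^n$. The natural homomorphism
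$$
G_\mu\rtimes\Sym_\mu\to\PsAut(Y)
$$
is an isomorphism if and only if $\mu$ is not exceptional. If $Y$ is smooth or $n\ge 7$, then $\PsAut(Y)=\Bir(Y)$, and hence $\Bir(Y)\cong G_\mu\rtimes\Sym_\mu$.
\end{theorem}

The complement of $\pi(X^\circ)$ in $Y$ has one irreducible component $D_s$ for each split $s$. Let $\Sigma$ be the cone generated by the $D_s$ in $\Cl(Y)\otimes\R$, and let $\Eff(Y)$ be the cone generated by all prime divisors.

\begin{theorem}\label{thm:cone}
Suppose that $\mu_1,\dots,\mu_n$ are distinct.
\begin{enumerate}
\item The classes of the $D_s$ form a basis of $\Cl(Y)\otimes\R$.
\item The cones $w\Sigma$ $(w\in G_\mu)$ have disjoint interiors, and their union is $\Eff(Y)$.
\item The cone $j_s\Sigma$ is adjacent to $\Sigma$ across the facet opposite to $D_s$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under the hypotheses of Theorem~\ref{thm:general}, the cone $\Sigma$ is a fundamental domain for $\Bir(Y)$ on $\Eff(Y)$. This verifies for $Y$ the effective cone conjecture of~\cite{GLSW}. The closest earlier result in all dimensions that we know is due to Cantat and Oguiso~\cite{CO}. They treated hypersurfaces of multidegree $(2,\dots,2)$ in $(\PP^1)^m$, for which the group is a free product of groups of order $2$.
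\end{remark}

\begin{remark}
Let $k=\C$ and $\mu_i=\ell_i^2$ with $\ell_i>0$. A solution of~\eqref{eq:X} with $|x_i|=\ell_i$ is a closed plane polygon with sides $x_i$, and $\eps$ takes it to its mirror image. The map $\iota_S$ reflects the sides indexed by $S$ in the line spanned by their sum. For pentagons, this description of $X$, $Y$ and the involutions is in Cantat and Dujardin~\cite{CD}. Relation~\eqref{eq:R3} is a form of the braid relation for Adler's recutting of polygons~\cite{Ad}. The content of Theorem~\ref{thm:general} is that there are no further transformations and no further relations.
\end{remark}

\begin{remark}
For $n=5$, the minimal resolution of a singular $Y$ is a Coble surface, and Theorem~\ref{thm:all} contains the groups found in~\cite{AD}. We do not determine $\PsAut(Y)$ for exceptional $\mu$, nor $\Bir(Y)$ for a singular threefold $Y$.
\end{remark}

The proofs use no computer. The role of the intersection form is taken by the linear form on $\Cl(Y)\otimes\R$ with value $1$ on every $D_s$. The Perron--Frobenius theorem shows that it is non-negative on effective divisors, and this makes a descent possible. The same linear form then singles out $\Sigma$ among the cones spanned by rigid divisors.

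Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:X} we study $X$, the involutions $\iota_S$ and the class group of $X$. Section~\ref{sec:Y} treats $Y$ and contains the proofs of the three theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pseudo-automorphisms}
Let $Z$ be a normal projective variety. The group $\PsAut(Z)$ permutes the prime divisors of $Z$ and acts on $\Cl(Z)$. If $Z$ is a surface, then $\PsAut(Z)=\Aut(Z)$. A prime divisor is \emph{rigid} if it is the only effective $\Q$-divisor with its class in $\Cl(Z)\otimes\Q$. Pseudo-automorphisms preserve rigidity. The following lemma is standard.

\begin{lemma}\label{lem:terminal}
Suppose that $2K_Z\sim0$, and that $Z$ has a resolution on which all exceptional divisors have positive discrepancy. Then $\Bir(Z)=\PsAut(Z)$.
\end{lemma}

\begin{proof}
Up to a scalar, the function field has a unique non-zero bicanonical form with no pole at any divisorial valuation. The prime divisors of $Z$ are exactly the divisorial valuations at which this form has order $0$.
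\end{proof}

\subsection{Splits}\label{subsec:splits}
A partition of $\{1,\dots,n\}$ into four non-empty blocks $A,B,C,D$ gives a triangle with parts $A\cup B$, $A\cup C$, $B\cup C$, and every triangle arises in this way. Any two members of a triangle cross, and their symmetric difference is the third. If distinct splits $s,t$ do not cross, then their parts can be named so that $S\subsetneq T^c$.

The number of splits that cross $s=\{S,S^c\}$ is
$$
c_s:=\tfrac12\,(2^{|S|}-2)(2^{n-|S|}-2)\ge 6 .
$$
The graph on the set of splits defined by $\cross$ is connected. Indeed, $s$ crosses the split given by $\{a,b\}$ for any $a\in S$ and $b\notin S$, and the splits given by two pairs with one common element cross.

\subsection{The permutohedral variety}
Let $N:=\Z^n/\Z(1,\dots,1)$ be the cocharacter lattice of $\TT$, and let $e_S\in N$ be the class of the indicator vector of $S$. The permutohedral variety $\Pi$ is smooth, projective and toric. Its rays are spanned by the $e_S$ with $0<|S|<n$, and its cones correspond to chains $S_1\subsetneq\dots\subsetneq S_r$. Let $\Pi_S$ be the divisor of the ray $e_S$. With $\TT_S:=\Gm^S/\Gm$, the orbit belonging to a chain is
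\begin{equation}\label{eq:orbit}
\TT_{S_1}\times\TT_{S_2\setminus S_1}\times\dots\times\TT_{S_r^c}.
\end{equation}
The involution $\eps$ extends to $\Pi$ and exchanges the disjoint divisors $\Pi_S$ and $\Pi_{S^c}$. Since $n\ge5$, the vectors $e_S$ with $2\le|S|\le n-2$ generate $N$.

\section{The variety $X$}\label{sec:X}

\subsection{The boundary and the singular points}
In the next proposition we also allow $n=4$.

\begin{proposition}\label{prop:X}
\begin{enumerate}
\item The variety $X$ is smooth along $X\setminus X^\circ$, which is a simple normal crossing divisor with components $\tD_S:=X\cap\Pi_S$ for $2\le|S|\le n-2$. The components indexed by any chain meet in a smooth irreducible rational variety.
\item The singular points of $X$ are the fixed points of $\eps$ on $X$. They are the points $(c_1:\dots:c_n)$ with $c_i^2=\mu_i$ and $\sum c_i=0$. Each is an ordinary double point, and $\eps$ acts on its tangent space by $-1$.
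\item The variety $X$ is connected, and it is normal if $n\ge5$. Its dualizing sheaf has a global generator $\omega$, and $\eps^*\omega=(-1)^n\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Near the orbit~\eqref{eq:orbit}, choose $a\in S_1$ and $b\notin S_r$. The functions $\sum_i x_i/x_b$ and $\sum_i\mu_ix_a/x_i$ are regular there. On the orbit their vanishing means
$$
f_{S_r^c}=0,\qquad \bar f_{S_1}=0 .
$$
These equations involve different factors of~\eqref{eq:orbit}. Each defines an open subset of a hyperplane, in the coordinates $x_i$ or $1/x_i$, and this set is empty exactly when the block has one element. So the two hypersurfaces meet transversally along every boundary orbit, and their intersection is $X$. This proves (1).

On $\TT$, the Jacobian matrix of~\eqref{eq:X} has rank $1$ exactly where $x_i^2/\mu_i$ is independent of $i$, that is, at the fixed points of $\eps$. At such a point put $x_i=c_i(1+u_i)$, and let $\mathbf 1:=(1,\dots,1)$. The equations become $\sum c_iu_i=0$ and $\sum c_iu_i^2+\dots=0$. The form $\sum c_iu_i^2$ is non-degenerate on $k^n$, and $\mathbf 1$ is isotropic. Hence the form is non-degenerate on the tangent space $\mathbf 1^\perp/k\mathbf 1$. This proves (2).

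The first hypersurface is irreducible of dimension $n-2\ge2$. The variety $X$ is the preimage of a hyperplane under its morphism $x\mapsto(1/x_i)$ to $\PP^{n-1}$, which is birational onto its image. Hence $X$ is connected. For $n\ge5$ it is normal, being a complete intersection of dimension $\ge2$ with isolated singularities. The two hypersurfaces have the classes $\sum_{S\ni1}\Pi_S$ and $\sum_{S\not\ni1}\Pi_S$, whose sum is $-K_\Pi$. So we can take for $\omega$ the iterated residue of the invariant volume form of $\TT$ divided by the product of the two equations. The involution $\eps$ multiplies that volume form by $(-1)^{n-1}$ and exchanges the equations.
\end{proof}

\begin{corollary}\label{cor:pseudo}
A birational self-map of $X$ that commutes with $\eps$ is a pseudo-automorphism, and so it induces an element of $\PsAut(Y)$. If $Y$ is smooth or $n\ge7$, then $\Bir(Y)=\PsAut(Y)$.
\end{corollary}

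\begin{proof}
Let $\widehat X$ be the blow-up of the singular points. Its exceptional divisors have discrepancy $n-5$, and their union is the fixed locus of $\eps$. For $n\ge 6$, Lemma~\ref{lem:terminal} applies to $X$. For $n=5$, the given map is an automorphism of the $K3$ surface $\widehat X$ preserving the fixed locus of $\eps$, so it descends to $X$. Finally, $\widehat Y:=\widehat X/\langle\eps\rangle$ is a resolution of $Y$ with discrepancies $(n-6)/2$, and Lemma~\ref{lem:terminal} gives the last statement.
\end{proof}

\subsection{The involutions $\iota_S$}
On $X$ we have $f_{S^c}=-f_S$ and $\bar f_{S^c}=-\bar f_S$. For a homogeneous rational function $F$ of degree $d$, let $\ord_T F$ be the order of $F/x_b^d$ along $\tD_T$, where $b\notin T$. Thus $\ord_T x_i$ is $1$ for $i\in T$ and $0$ otherwise.

\begin{lemma}\label{lem:orders}
For splits $s=\{S,S^c\}$ and $t=\{T,T^c\}$, the orders are as follows.
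$$
\begin{array}{l|cc}
&\ord_Tf_S&\ord_T\bar f_S\\ \hline
s\cross t&0&-1\\
S\subsetneq T^c&0&0\\
S=T^c,\ s\text{ ordinary}&1&0\\
S=T^c=\{a,b\},\ \mu_a=\mu_b&1&1
\end{array}
$$
If $s$ is ordinary, then the locus $f_S=\bar f_S=0$ contains no divisor of $X^\circ$.
\end{lemma}

\begin{proof}
At the generic point of $\tD_T$, the tuples $(x_i)_{i\notin T}$ and $(\mu_i/x_i)_{i\in T}$ are generic points of the hyperplanes with coordinate sum zero. Any proper subset of either tuple is therefore unconstrained. This gives the first two rows.

Suppose that $S$ is not a pair with equal parameters. Then $\bar f_S$ does not vanish identically on the hyperplane $f_S=0$ of $\TT_S$. Indeed, it equals $(\mu_a-\mu_b)/x_a$ there if $S=\{a,b\}$, and it has a pole along each $x_i=0$ if $|S|\ge3$. Symmetrically, $f_S$ does not vanish identically on $\bar f_S=0$. Apply these facts to $S$ and $T=S^c$, and use $f_S=-f_T$. This gives the third row. It also shows that $f_S=\bar f_S=f_{S^c}=\bar f_{S^c}=0$ has codimension $\ge4$ in $\TT$, which is the last assertion. In the fourth row we have $|T|\ge3$, so $\ord_Tf_S=1$ as before, and $\bar f_S=\mu_af_S/(x_ax_b)$.
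\end{proof}

Formula~\eqref{eq:iota} defines a birational map of $\Gm^n$, homogeneous of degree one, which fixes $f_S$ and $\bar f_S$. It is an involution, it preserves both equations~\eqref{eq:X}, and it commutes with $\eps$. By Lemma~\ref{lem:orders} it is defined at the generic point of $X$. On $X$, the maps $\eps\iota_S$ and $\iota_{S^c}$ differ by the common factor $f_S/\bar f_S$ of all coordinates, so they are equal. By Corollary~\ref{cor:pseudo}, we have $\iota_S\in\PsAut(X)$ and $j_s\in\PsAut(Y)$.

\begin{proposition}\label{prop:relations}
The $j_s$ satisfy \eqref{eq:R1}, \eqref{eq:R2} and \eqref{eq:R3}. We also have $\sigma j_s\sigma^{-1}=j_{\sigma(s)}$ for $\sigma\in\Sym_\mu$.
\end{proposition}

\begin{proof}
The last statement holds because~\eqref{eq:iota} is unchanged when $\mu$ is rescaled. If $S$ and $T$ are disjoint, then $\iota_S$ and $\iota_T$ involve different variables, which gives~\eqref{eq:R2}.

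For~\eqref{eq:R3} we use refactorization of matrix polynomials, as in the theory of Yang--Baxter maps~\cite{Ad,Ve}. It suffices to prove on $\Gm^n$ that
\begin{equation}\label{eq:YB}
\iota_{B\cup C}\,\iota_{A\cup C}\,\iota_{A\cup B}=\iota_{A\cup B}\,\iota_{A\cup C}\,\iota_{B\cup C}
\end{equation}
for disjoint non-empty sets $A,B,C$. Put
$$
L_A:=\begin{pmatrix}0&f_A\\ \bar f_A&0\end{pmatrix},\qquad q_A:=f_A\bar f_A,
$$
so that $L_A^2=q_A$. Let $\theta:=f_{A\cup B}/\bar f_{A\cup B}$. The map $\iota_{A\cup B}$ replaces $(f_A,\bar f_A)$ by $(\theta\bar f_A,f_A/\theta)$, and likewise for $B$. So it preserves $q_A$ and $q_B$, and the new matrices satisfy $(z+L_B')(z+L_A')=(z+L_A)(z+L_B)$ for an indeterminate $z$.

Now let primes denote the values after applying either side of~\eqref{eq:YB}. Both sides reverse the order of three factors by adjacent exchanges, so
$$
(z+L_C')(z+L_B')(z+L_A')=(z+L_A)(z+L_B)(z+L_C).
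$$
Write the right side as $z^3+W_1z^2+W_2z+W_3$. Substituting $z=-L_A'$ on the right and $z=-L_C'$ on the left gives
$$
(q_A+W_2)L_A'=q_AW_1+W_3,\qquad L_C'(q_C+W_2)=q_CW_1+W_3 .
$$
The matrices $q_A+W_2$ and $q_C+W_2$ are diagonal. They are invertible, since for $a\in A$ and $b\in B$ their two entries contain the monomials $x_a/x_b$ and $x_b/x_a$, respectively. Hence $L_A'$, $L_C'$ and $L_B'=W_1-L_A'-L_C'$ are the same for both sides of~\eqref{eq:YB}. Each side acts twice on the block $A$, so it multiplies all $x_i$ with $i\in A$ by one factor, which must be $f_A'/f_A$. The same holds for $B$ and $C$, and~\eqref{eq:YB} follows.
\end{proof}

This defines the homomorphism of Theorem~\ref{thm:all}. We now compute the action on divisors. The function $q_s:=f_S\bar f_S$ on $X$ depends only on $s$ and descends to $Y$. For an Eckardt split $s$ with the pair $\{a,b\}$, let $\tE_s$ be the closure of $X^\circ\cap\{x_a+x_b=0\}$, and put $E_s:=\pi(\tE_s)$. As a scheme,
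\begin{equation}\label{eq:Eck}
X^\circ\cap\{x_a+x_b=0\}\cong\Gm\times X^\circ_{ab},
\end{equation}
where $X^\circ_{ab}$ is defined by~\eqref{eq:X} with the indices $a,b$ omitted, and $\Gm$ rescales $(x_a,x_b)$.

\begin{proposition}\label{prop:action}
Put $D_t:=\pi(\tD_T)=\pi(\tD_{T^c})$.
\begin{enumerate}
\item Let $t\neq s$. Then $j_s(D_t)=D_{s\sd t}$ if $s\cross t$, and $j_s(D_t)=D_t$ otherwise.
\item If $s$ is ordinary, then the zero divisors of $f_S$ and of $\bar f_S$ on $X^\circ$ are prime, and
$$
j_s(D_s)\sim -D_s+\sum_{t\cross s}D_t .
$$
\item If $s$ is an Eckardt split, then $r_s:=-2D_s+\sum_{t\cross s}D_t$ is linearly equivalent to an effective divisor with support $E_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a prime divisor $P$ of $X$, let $\nu(P)\in N$ be the vector of the orders of the $x_i$ along $P$. It is $0$ if $P$ meets $X^\circ$, and it is $e_T$ if $P=\tD_T$. So $P$ is determined by $\nu(P)$ when $\nu(P)\ne0$. We obtain $\nu(\iota_SP)$ from $\nu(P)$ by replacing $\nu_i$ with $\ord_P(f_S/\bar f_S)-\nu_i$ for $i\in S$. Hence (1) follows from the first two rows of Lemma~\ref{lem:orders}.

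Let $s$ be ordinary, and let $P$ be a prime divisor meeting $X^\circ$ along which $f_S$ vanishes to order $m>0$. Then $\bar f_S$ does not vanish on $P$, so $\nu(\iota_SP)=me_S$. Therefore $m=1$ and $P=\iota_S\tD_S$. In the same way, the only possible zero of $\bar f_S$ on $X^\circ$ is a simple zero along $\iota_S\tD_{S^c}$. Conversely, the third row of Lemma~\ref{lem:orders} shows that $\iota_S\tD_{S^c}$ meets $X^\circ$, and that the $\iota_S$-invariant function $q_s$ has a simple zero there. The same holds for its image $\iota_S\tD_S$ under $\eps$. Thus the divisor of $q_s$ on $Y$ is $D_s+j_s(D_s)-\sum_{t\cross s}D_t$, which proves (2).

For an Eckardt split, $q_s=\mu_a(x_a+x_b)^2/(x_ax_b)$. By Lemma~\ref{lem:orders}, the boundary part of its divisor is $-r_s$. This proves (3).
\end{proof}

For $n=5$, this is Dolgachev's description of $j_s$ as a reflection composed with a transposition; see~\cite{Do} and~\cite[Section 2]{AD}. For $n\ge6$, the permutation of the splits in (1) need not come from a permutation of $\{1,\dots,n\}$.

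\subsection{Units and divisor classes}

\begin{proposition}\label{prop:units}
Every unit on $X^\circ$ is a constant multiple of a character of $\TT$.
\end{proposition}

\begin{proof}
Let $\sum a_S\tD_S$ be the divisor of a unit $u$. We show that it is the divisor of a character. Since the $e_S$ generate $N$, the divisors of characters form a primitive sublattice of rank $n-1$ in $\bigoplus\Z\tD_S$. For $n=5$, the intersection matrix of the twenty curves $\tD_S$ does not depend on $\mu$, and it has rank $16$ (see~\cite[Section 6]{Sh}). This settles the case $n=5$.

Let $n\ge6$. Take a chain having one member of each size $2,\dots,n-2$, except that one size is omitted. Its divisors meet in a smooth curve $\Gamma$. Each set $T$ that completes the chain gives a divisor meeting $\Gamma$ transversally in one point. Choose a character $\chi$ with the same orders as $u$ along the divisors of the chain. The divisor of $(u/\chi)|_\Gamma$ has degree $0$, so $\sum_Ta_T=\sum_T\ord_T\chi$. Expressing $\sum_Te_T$ by the vectors of the chain, we obtain
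\begin{gather*}
a_{S\cup\{i\}}+a_{S\cup\{j\}}=a_S+a_{S\cup\{i,j\}}\qquad(2\le|S|\le n-4,\ \ i,j\notin S),\\
a_{\{i,j\}}+a_{\{j,l\}}+a_{\{i,l\}}=2a_{\{i,j,l\}},\qquad
a_{\{i,j\}^c}+a_{\{j,l\}^c}+a_{\{i,l\}^c}=2a_{\{i,j,l\}^c}
\end{gather*}
for distinct $i,j,l$. By the first equation, the integer $m_i:=a_{S\cup\{i\}}-a_S$ does not depend on $S$. Hence $a_S=c+\sum_{i\in S}m_i$ for a constant $c$. The second equation gives $c=0$, and the third gives $\sum_im_i=0$. So $u$ has the same divisor as $\prod x_i^{m_i}$.
\end{proof}

We need some facts on the pencil of plane cubics
$$
C_\lambda\colon\ (x_1+x_2+x_3)(\mu_1x_2x_3+\mu_2x_1x_3+\mu_3x_1x_2)=\lambda\, x_1x_2x_3 .
$$
Its base points are the vertices of the coordinate triangle and one further point on each side. For $\lambda\ne\infty$, the curve $C_\lambda$ is smooth at these points and transversal to the sides. Hence the associated elliptic surface has a section, and its fiber at $\infty$ is of type $I_6$. For $\lambda\ne0,\infty$, putting $x_4=-(x_1+x_2+x_3)$ identifies $C_\lambda^\circ:=C_\lambda\cap\TT_{\{1,2,3\}}$ with the curve~\eqref{eq:X} for the parameters $(\mu_1,\mu_2,\mu_3,\lambda)$. Choose $c_i$ with $c_i^2=\mu_i$, and put
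$$
d_0=c_1+c_2+c_3,\quad d_1=c_1-c_2-c_3,\quad d_2=-c_1+c_2-c_3,\quad d_3=-c_1-c_2+c_3 .
$$
The sum of the $d_i$ is $0$, and the six sums of two of them are $\pm2c_1,\pm2c_2,\pm2c_3$. By Proposition~\ref{prop:X}\,(2), the fiber at $\lambda\ne0,\infty$ is of type $I_{m(\lambda)}$, where $m(\lambda)$ is the number of $i$ with $d_i^2=\lambda$. We have $m(\lambda)\le3$, since $C_\lambda$ is a plane cubic. A reducible $C_\lambda$ has at least two nodes. Adding and subtracting the two corresponding vanishing sums of square roots gives the following.

\begin{lemma}\label{lem:four}
For $n=4$, the curve $X^\circ$ is reduced, and it is irreducible unless the four parameters form two pairs of equal numbers.\qed
\end{lemma}

The next proof uses the description of the threefold as a fiber product of elliptic surfaces; compare~\cite{HV,Sc}.

\begin{proposition}\label{prop:class}
If $n\ge6$ and $\mu$ is not exceptional, then $\Cl(X^\circ)=0$.
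\end{proposition}

\begin{proof}
First let $n=6$ and $S=\{1,2,3\}$. Define $C'_\lambda$, $d_i'$ and $m'(\lambda)$ from $\mu_4,\mu_5,\mu_6$. Where $q_s\neq0$ we can scale the coordinates so that $f_S=1$ and $f_{S^c}=-1$. This shows that the fiber of $q_s\colon X^\circ\to\mathbb A^1$ over $\lambda\ne0$ is $C^\circ_\lambda\times C_\lambda^{\prime\circ}$.

Every component of a closed fiber is a principal divisor. For $\lambda=0$, this is Proposition~\ref{prop:action}\,(2). For $\lambda\ne0$, at least one factor is irreducible by Lemma~\ref{lem:four}, since $\mu$ is not exceptional. Each component is then the divisor of the Laurent polynomial that defines a component of the other factor.

It remains to consider the generic fiber $C^\circ\times C^{\prime\circ}$, where $C$ and $C'$ are elliptic curves over $K=k(\lambda)$. The coordinate rings of $C^\circ$ and $C^{\prime\circ}$ are localizations of Laurent polynomial rings, so they are factorial. From $\Pic(C\times C')=\Pic C\oplus\Pic C'\oplus\Hom_K(C,C')$ we therefore obtain
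\begin{equation}\label{eq:Hom}
\Pic(C^\circ\times C^{\prime\circ})\cong\Hom_K(C,C').
\end{equation}
Suppose that there is an isogeny $C\to C'$, of degree $\delta$. Then the two curves have the same places of bad reduction. At a place with fibers $I_m$ and $I_{m'}$, the description of isogenies of Tate curves~\cite{Ta} gives $\delta=ab$ with $am=bm'$, so $\delta mm'$ is a square. The place $\infty$ shows that $\delta$ is a square. Since $m(\lambda),m'(\lambda)\le3$, it follows that $m(\lambda)=m'(\lambda)$ for all $\lambda\ne0,\infty$.

Hence $d_i'=\pm d_i$ after renumbering. Changing the sign of all $d_i'$ if necessary, we may assume that at most two signs are negative. The $d_i$ with a negative sign add up to $0$, because $\sum d_i=\sum d_i'=0$. No two of the $d_i$ add up to $0$, so $d_i'=d_i$ for all $i$. Comparing the sums of two, we find that $(\mu_4,\mu_5,\mu_6)$ is a permutation of $(\mu_1,\mu_2,\mu_3)$. This is excluded. So the group~\eqref{eq:Hom} vanishes, and $\Cl(X^\circ)=0$.

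Now let $n\ge7$, and put $R:=\{6,\dots,n\}$. Consider the projection $p\colon X^\circ\to\TT_R$, and let $U\subset\TT_R$ be the open set where $q_R=f_R\bar f_R$ is non-zero. Taking $f_R$ as a sixth coordinate identifies $p^{-1}(U)$ with the family of threefolds~\eqref{eq:X} with the parameters $(\mu_1,\dots,\mu_5,q_R)$. All its fibers are integral, by Proposition~\ref{prop:X}. So a prime divisor of $p^{-1}(U)$ that does not dominate $U$ is the pull-back of a divisor of $U$, and it is principal. The components of $q_R=0$ on $X^\circ$ are also principal, by Proposition~\ref{prop:action}\,(2) or by~\eqref{eq:Eck}.

At the generic point of $U$, the parameter $q_R$ is transcendental over $k$. So the compactified generic fiber is smooth, and its parameters are not exceptional. By the case $n=6$, its geometric Picard group is generated by the boundary divisors. These are defined over $k(U)$, and the Picard group of a proper geometrically integral variety injects into the geometric one. Hence the generic fiber of $p$ has trivial Picard group, and $\Cl(X^\circ)=0$.
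\end{proof}

\section{Geometry of the quotient $Y$}\label{sec:Y}

\emph{Until Section~\ref{subsec:exceptional}, we assume that $\mu$ is not exceptional.}

\subsection{The class group of $Y$}

\begin{proposition}\label{prop:basis}
\begin{enumerate}
\item The group $\Cl(Y)$ is finitely generated, and the $D_s$ form a basis of $V:=\Cl(Y)\otimes\R$.
\item Every pseudo-automorphism of $Y$ lifts to $X$.
\item Every $D_s$ is rigid.
\end{enumerate}
\end{proposition}

\begin{proof}
A linear relation among the $D_s$ pulls back to an $\eps$-invariant principal divisor supported on the boundary of $X$. By Proposition~\ref{prop:units} it is the divisor of a character, so it is also anti-invariant. Hence the $D_s$ are independent.

Let $n\ge6$. By Propositions~\ref{prop:units} and~\ref{prop:class}, the group $\Cl(X)$ is the quotient of $\bigoplus\Z\tD_S$ by a primitive sublattice. The kernel of $\pi^*\colon\Cl(Y)\to\Cl(X)$ has order $2$, and it is generated by the class defining the double cover $\pi$. This gives (1). Since $\Cl(X)$ is torsion-free, that class is the only non-zero torsion element of $\Cl(Y)$, and (2) follows.

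Let $n=5$. Then $\pi$ is the canonical cover, which gives (2). If $\eps$ has no fixed point, then $Y$ is an Enriques surface and $\Cl(Y)$ has rank $10$. If it has $\kappa>0$ fixed points, then $-2K_{\widehat Y}$ is equivalent to the sum of the $\kappa$ exceptional $(-4)$-curves. As in~\cite[Section 2]{AD}, the surface $\widehat Y$ is then rational by Castelnuovo's criterion, with Picard number $10-K_{\widehat Y}^2=10+\kappa$. Again $\Cl(Y)$ has rank $10$, and (1) follows.

If $D_s$ were not rigid, it would be $\Q$-linearly equivalent to an effective $\Q$-divisor not containing it. Pull this divisor back and restrict it to $\tD_S$. By adjunction we obtain an effective pluricanonical divisor on a smooth projective rational variety of positive dimension, which is impossible.
\end{proof}

We write $v\in V$ as $\sum v_sD_s$, and put
$$
\deg v:=\sum_s v_s .
$$
For an ordinary split $s$, Proposition~\ref{prop:action} says that
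\begin{equation}\label{eq:coords}
(j_sv)_t=
\begin{cases}
-v_s&\text{if }t=s,\\
v_{s\sd t}+v_s&\text{if }t\cross s,\\
v_t&\text{otherwise},
\end{cases}
\qquad\quad
\deg j_sv=\deg v+(c_s-2)\,v_s .
\end{equation}

\begin{lemma}\label{lem:Eck}
Let $s$ be an Eckardt split. Then $E_s$ is irreducible, and so is $\tE_s=\pi^{-1}(E_s)$ if $n\ge6$. The class $v$ of any prime divisor other than $E_s$ satisfies $v_s\ge0$.
\end{lemma}

\begin{proof}
We use~\eqref{eq:Eck}. The variety $X^\circ_{ab}$ is irreducible by Proposition~\ref{prop:X} if $n\ge7$, and by Lemma~\ref{lem:four} if $n=6$. If $n=5$, it is the intersection of a line and a conic, and its fixed points under $\eps$ are its non-reduced points. So it consists of one point, or of two points exchanged by $\eps$.

The divisor $\tE_s$ is swept out by the closures $\Gamma$ of orbits of the one-parameter subgroup $e_S$, where $S=\{a,b\}$. Each $\Gamma$ meets $\tD_S$ and $\tD_{S^c}$ transversally in one point, and meets no other boundary divisor. By Proposition~\ref{prop:basis}\,(1) every divisor on $Y$ is $\Q$-Cartier, and we obtain $\pi^*v\cdot\Gamma=2v_s$. So a prime divisor with $v_s<0$ contains all the curves $\pi(\Gamma)$, and it equals $E_s$.
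\end{proof}

\subsection{Effective divisors on $Y$}

\begin{proposition}\label{prop:deg}
We have $\deg v\ge0$ for all $v\in\Eff(Y)$.
\end{proposition}

\begin{proof}
Define linear maps $M_s$ of $V$ by
$$
M_sv:=\begin{cases}v+j_sv&\text{if $s$ is ordinary},\\ 2v+v_sr_s&\text{if $s$ is an Eckardt split}.\end{cases}
$$
Each $M_s$ preserves $\Eff(Y)$. This is clear in the first case. In the second case, $r_s$ is a positive multiple of the class of $E_s$, and $M_sr_s=0$. The other prime divisors are sent into $\Eff(Y)$ by Lemma~\ref{lem:Eck}.

In both cases $M_sD_s=\sum_{t\cross s}D_t$, and for $t\ne s$ the vector $M_sD_t$ is the sum of $D_t$ and a basis vector. In particular, $\deg M_sv=2\deg v+(c_s-2)v_s$. Put
$$
M:=\sum_s\frac{M_s}{c_s-2},\qquad \rho:=1+\sum_s\frac{2}{c_s-2}.
$$
Then $M$ preserves $\Eff(Y)$, and $\deg Mv=\rho\deg v$. The matrix of $M$ is non-negative. Its diagonal entries are positive, and so are its entries at crossing pairs. It is therefore primitive, by Section~\ref{subsec:splits}. The linear form $\deg$ is a positive left eigenvector of $M$. By the Perron--Frobenius theorem, there is a vector $p$ with positive coordinates such that
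$$
\lim_{m\to\infty}\rho^{-m}M^mv=(\deg v)\,p\qquad\text{for all }v\in V.
$$
If $v$ were effective with $\deg v<0$, then for large $m$ the class $M^mv$ would be effective and have only negative coordinates. This is impossible on a projective variety.
\end{proof}

By a \emph{translate} of a divisor we mean its image under an element of $G_\mu$.

\begin{corollary}\label{cor:descent}
Let $v$ be the class of an effective $\R$-divisor, none of whose components is a translate of a divisor $E_s$. Then $wv\in\Sigma$ for some $w\in G_\mu$.
\end{corollary}

\begin{proof}
The degrees of prime divisors are non-negative and lie in a discrete subgroup of $\Q$. Hence the numbers $\deg wv$ with $w\in G_\mu$ take only finitely many values below any bound. Choose $w$ for which $\deg wv$ is minimal. Then $(wv)_s\ge0$ for ordinary $s$ by~\eqref{eq:coords}, and for Eckardt splits by Lemma~\ref{lem:Eck}.
\end{proof}

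\begin{proposition}\label{prop:orbit}
Let $g\in\PsAut(Y)$, and let $t$ be a split. Then $g(D_t)$ is not a translate of any $E_s$, and it is a translate of some $D_u$.
\end{proposition}

\begin{proof}
The divisor $g(D_t)$ is rigid. If it is not a translate of any $E_s$, then by Corollary~\ref{cor:descent} one of its translates has its class in $\Sigma$. By rigidity that translate is some $D_u$. So it suffices to prove the first assertion. For $n\ge6$, it holds because pseudo-automorphisms lift to $X$, and $\pi^{-1}(D_t)$ is reducible while $\pi^{-1}(E_s)$ is not.

Let $n=5$, and label each split by its part of size $2$. The $D_s$ are $(-2)$-curves, and their dual graph is the Petersen graph. Let $Q\subset V$ be the lattice they generate, and put $\alpha_s:=-D_s+\frac12\sum_{t\cross s}D_t$ for every split $s$. The graph shows that $\alpha_s\cdot D_t=2\delta_{st}$. So the $\alpha_s$ form a basis of $2Q^\vee$, and
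$$
\alpha_s^2=-2,\qquad \alpha_s\cdot\alpha_t\equiv|S\cap T|\pmod 2 .
$$
The reduction modulo $2$ of the form on $2Q^\vee$ thus factors through $\F_2^5$, and it has rank at most $5$.

By~\eqref{eq:coords}, the group $G_\mu$ preserves $Q$, and hence $2Q^\vee$. If $g(D_t)$ is a translate of some $D_u$, its class lies in $Q$. If it equals $w(E_s)$, its class is a positive multiple of $w\alpha_s$ with square $-2$, so it lies in $2Q^\vee$. Intersection numbers between $Q$ and $2Q^\vee$ are even, and the Petersen graph is connected. So if the second case occurs for one $t$, it occurs for all $t$. But the splits $12,34,35,45,14,15$ form a diagram $E_6$, whose Gram matrix has odd determinant. This contradicts the bound on the rank.
\end{proof}

\subsection{The cone $\Sigma$ and the defining relations}
Let $\ell$ be the word length on the abstract group $G_\mu$. All relators have even length, so $\ell(j_sw)=\ell(w)\pm1$. The next proof adapts Tits' argument for Coxeter groups~\cite[Chapter V, \S4]{Bo}; compare the version for groupoids in~\cite{HY}.

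\begin{proposition}\label{prop:Tits}
Let $v$ be an interior point of $\Sigma$, let $w\in G_\mu$, and let $s$ be an ordinary split with $\ell(j_sw)>\ell(w)$. Then $(wv)_s>0$.
\end{proposition}

\begin{proof}
We use induction on $\ell(w)$, the case $w=1$ being trivial. Write $w=j_tw_1$ with $\ell(w_1)=\ell(w)-1$, and put $y:=w_1v$. Then $t\ne s$, and $y_t>0$ by induction.

Suppose that $s$ and $t$ do not cross. Then $(wv)_s=y_s$. Since $j_sw=j_tj_sw_1$, we must have $\ell(j_sw_1)>\ell(w_1)$. So $y_s>0$ by induction.

Suppose that $s\cross t$, and put $u:=s\sd t$. Then $(wv)_s=y_u+y_t$, and we are done if $y_u\ge0$. This inequality holds if $u$ is an Eckardt split, by Lemma~\ref{lem:Eck} and Proposition~\ref{prop:orbit}. It holds by induction if $u$ is ordinary and $\ell(j_uw_1)>\ell(w_1)$. In the remaining case, $w_1=j_uw_2$ with $\ell(w_2)=\ell(w)-2$. Put $z:=w_2v$. By~\eqref{eq:coords},
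$$
(wv)_s=y_u+y_t=-z_u+(z_s+z_u)=z_s .
$$
Relation~\eqref{eq:R3} gives $j_sw=j_sj_tj_uw_2=j_uj_tj_sw_2$. Hence $\ell(j_sw_2)>\ell(w_2)$, and $z_s>0$ by induction.
\end{proof}

\begin{corollary}\label{cor:Tits}
\begin{enumerate}
\item If $w\in G_\mu$ is not the identity, then $w$ maps no interior point of $\Sigma$ into $\Sigma$.
\item A translate of a divisor $D_t$ has degree $\ge1$, with equality only if it is one of the $D_u$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Write $w=j_sw_1$ with $\ell(w_1)<\ell(w)$. For an interior point $v$ we have $(wv)_s=-(w_1v)_s<0$.

(2) Apply the letters of a shortest word for $w$ to $D_t$, one at a time. By Proposition~\ref{prop:Tits} and continuity, each letter $j_s$ is applied to a vector whose $s$-th coordinate is non-negative. By~\eqref{eq:coords}, either the degree increases, or this coordinate is $0$ and $j_s$ only permutes the coordinates. So $\deg w(D_t)\ge1$, and in the case of equality $w(D_t)$ has the class of some $D_u$. By rigidity it is then equal to $D_u$.
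\end{proof}

\subsection{The stabilizer of the boundary}

\begin{proposition}\label{prop:stab}
If $g\in\PsAut(Y)$ permutes the divisors $D_s$, then $g\in\Sym_\mu$.
\end{proposition}

\begin{proof}
A lift $\tilde g$ of $g$ permutes the $\tD_S$. By Proposition~\ref{prop:units}, it acts on the character lattice $\{m\in\Z^n\mid\sum m_i=0\}$. It preserves the set of $m\neq0$ such that $|\sum_{i\in S}m_i|\le1$ whenever $2\le|S|\le n-2$.

This set is the root system $A_{n-1}$. Indeed, it contains the roots. Suppose that $m\ne 0$ is not a root, and order the indices so that $m_1\ge\dots\ge m_n$. If $m_2\ge0$, then $m_1+m_2\ge2$. If $m_2<0$, then $m_{n-1}+m_n\le-2$.

So $\tilde g$ acts on characters by a permutation up to sign. After composing with $\eps$ if necessary, it is given by $x_i\mapsto a_ix_{\sigma(i)}$ with $a_i\in k^\times$. A linear relation $\sum b_ix_i=0$ on $X$ restricts to $b_ix_i+b_jx_j=0$ on $\tD_{\{i,j\}^c}$, where $x_i+x_j=0$. Hence $\sum x_i=0$ is the only such relation up to a scalar. Applying $\eps$, we see that $\sum\mu_i/x_i=0$ is the only linear relation among the $1/x_i$. The first fact shows that the $a_i$ are equal, and the second shows that $\sigma\in\Sym_\mu$.
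\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:all} for non-exceptional $\mu$]
Suppose that $w\sigma$ acts trivially, where $w\in G_\mu$ and $\sigma\in\Sym_\mu$. Since $\sigma$ preserves $\Sigma$, Corollary~\ref{cor:Tits}\,(1) gives $w=1$. Then $\sigma$ fixes every split, so $\sigma=1$ because $n\ge5$. Thus the homomorphism is injective.

Let $g\in\PsAut(Y)$, and put $h:=\sum_sD_s$. By Proposition~\ref{prop:orbit} and Corollary~\ref{cor:descent}, we may compose $g$ with an element of $G_\mu$ so that $v:=gh$ lies in $\Sigma$. By Proposition~\ref{prop:orbit} and Corollary~\ref{cor:Tits}\,(2), all the divisors $g(D_s)$ and $g^{-1}(D_s)$ have degree $\ge1$. Therefore
$$
\deg h=\sum_sv_s\deg g^{-1}(D_s)\ \ge\ \deg v=\sum_s\deg g(D_s)\ \ge\ \deg h .
$$
So every $g(D_s)$ has degree $1$, and $g$ permutes the $D_s$ by Corollary~\ref{cor:Tits}\,(2). By Proposition~\ref{prop:stab}, we have $g\in\Sym_\mu$. Thus the homomorphism is surjective. The statement on $\Bir(Y)$ is Corollary~\ref{cor:pseudo}.
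\end{proof}

Theorem~\ref{thm:general} is a special case, since all splits are ordinary when $\Sym_\mu$ is trivial.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Since the $\mu_i$ are distinct, $\mu$ is not exceptional and there is no Eckardt split. Part (1) is Proposition~\ref{prop:basis}\,(1). Part (2) follows from Corollaries~\ref{cor:descent} and~\ref{cor:Tits}\,(1), and part (3) follows from~\eqref{eq:coords}.
\end{proof}

\subsection{The exceptional parameters}\label{subsec:exceptional}

\begin{proof}[Proof of Theorem~\ref{thm:all} for exceptional $\mu$]
We may assume that $\mu_{i+3}=\mu_i$ for $i=1,2,3$. By Proposition~\ref{prop:action}, the image of $G_\mu\rtimes\Sym_\mu$ preserves the subgroup $Q\subset\Cl(Y)$ generated by the $D_s$. We construct a pseudo-automorphism that does not.

The description of the generic fiber in the proof of Proposition~\ref{prop:class}, including~\eqref{eq:Hom}, remains valid, and now $C'=C$. The involution $\eps$ acts on both factors of $C\times C$ by the same involution. It has no geometric fixed point on $C$ by Proposition~\ref{prop:X}\,(2), so it is the translation by a point of order $2$. Hence
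$$
(P,P')\mapsto(P,\,P'+2P)
$$
defines a birational self-map of $X$ that commutes with $\eps$. By Corollary~\ref{cor:pseudo}, it induces $g\in\PsAut(Y)$.

Let $t$ be the split with the part $\{4,5\}$, and let $H$ be the zero divisor of $q_t-c$ on $Y$ for a general $c\in k$. Its class lies in $Q$, and it has no boundary component. On the generic fiber, $\pi^*H$ is $C^\circ\times B$, where $B$ is a non-zero effective divisor on $C^\circ$. So $\pi^*g(H)$ is geometrically a sum of $\deg B$ shifted copies of the graph of multiplication by $2$. Its class in the group~\eqref{eq:Hom} is multiplication by $2\deg B$, which is not zero. The classes in $Q$ restrict trivially to $X^\circ$. Therefore the class of $g(H)$ is not in $Q$, and the homomorphism is not surjective.
\end{proof}

\end{document}
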